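\documentclass[11pt]{amsart}

\parskip=\smallskipamount

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Rone}{\mathbf{R}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{The Oka principle on holomorphically convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

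\begin{abstract}
Let $X$ be a holomorphically convex manifold whose exceptional set $E$ need not be compact, and let $\pi:Z\to X$ be a holomorphic submersion which is a fiber bundle with Oka fiber over $X\setminus E$. We prove that a continuous section of $\pi$ is homotopic relative to $E$ to a holomorphic section if and only if its restriction to $E$ extends to the formal neighborhood of $E$. The result includes approximation and jet interpolation. If $X$ is 1-convex, a single infinitesimal neighborhood of $E$ suffices, and its order cannot be bounded in terms of $X$ and the fiber. We also show that every holomorphic submersion onto a 1-convex manifold satisfies Stopar's Condition $\mathcal{E}$. Hence his Mergelyan theorem and his Oka principle up to the boundary hold without this assumption.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Over a Stein manifold, every continuous section of a holomorphic fiber bundle with Oka fiber can be deformed to a holomorphic one. This was proved by Grauert \cite{Gra58} for homogeneous fibers, by Gromov \cite{Gro} for elliptic fibers, and by Forstneri\v c in general (see \cite{For}). Versions with boundary regularity on strongly pseudoconvex Stein domains are given in \cite{DF08} and \cite{For26}. If the base contains compact subvarieties of positive dimension, there are analytic obstructions as well, and the problem is to identify them.

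For a 1-convex base, the known results start from a section which is already holomorphic in an open neighborhood of the exceptional set $E$. Grauert's theorem was extended in this form by Henkin and Leiterer \cite{HL} and by Leiterer and V\^aj\^aitu \cite{LV}, and the extension of Gromov's theorem was formulated by Prezelj \cite{Pre10}. Stopar \cite{Sto} proved the Oka principle up to the boundary for all Oka fibers under an additional hypothesis, Condition $\mathcal{E}$, which asks for dominating sprays near $E$. He expected this condition to hold always. Prezelj \cite{Pre16} then gave a construction of sprays which dominate on compact sets away from a hypersurface containing $E$. Later, Forstneri\v c and L\'arusson \cite{FL} reported that a tool in \cite{Pre10} asserts more than had been proved. They verified Condition $\mathcal{E}$ directly for the maps needed to show that projective Oka manifolds are elliptic. Their ellipticity theorem has since been extended by Kusakabe and Matsumura \cite{KM} to weakly pseudoconvex manifolds with a positive line bundle.

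Here we remove three assumptions from the Oka principle over 1-convex manifolds:
\begin{itemize}
\item Condition $\mathcal{E}$, which turns out to be always satisfied;
\item holomorphy of the initial section near $E$, which is replaced by a necessary and sufficient condition on its restriction to $E$;
\item compactness of $E$, so that the base may be any holomorphically convex manifold.
\end{itemize}
The last two points go beyond the statements of \cite{Pre10,Pre16}, and we do not use those papers. Among the new bases are blow-ups of Stein manifolds along submanifolds of positive dimension, resolutions of Stein spaces with nonisolated singularities, and products of 1-convex manifolds. The passage from formal to convergent data is in the spirit of the formal principle for compact exceptional sets, due to Grauert \cite{Gra62}, Hironaka and Rossi \cite{HR}, Ancona \cite{Anc} and Kosarew \cite{Kos}. We do not treat singular bases or continuous families of sections.

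Sec.\ \ref{sec:sprays} introduces sprays and formal sections, and Sec.\ \ref{sec:main} states the main results. Sec.\ \ref{sec:preliminaries} contains the obstruction theory. In Sec.\ \ref{sec:dbar} we correct almost holomorphic sections to holomorphic ones, losing only a fixed order of vanishing along $E$. This yields sprays (Sec.\ \ref{sec:existence}), which are glued in Sec.\ \ref{sec:gluing}. When $E$ is noncompact, the losses accumulate along an exhaustion of $X$. We recover them in Sec.\ \ref{sec:formal} by a Runge theorem for formal sections. The main results are proved in Sec.\ \ref{sec:approximation}.

\section{Sprays and formal sections}
\label{sec:sprays}

Let $X$ be a connected holomorphically convex manifold of dimension $d$, with Remmert reduction $R:X\to S$. The \emph{exceptional set} $E$ is the union of the fibers of $R$ of positive dimension. It is a closed subvariety, and $R$ maps $X\setminus E$ biholomorphically onto an open subset of the Stein space $S$. The manifold $X$ is \emph{1-convex} if $E$ is compact.

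We fix a closed subvariety $X'\supset E$ and a coherent ideal $\JJ\subset\OO_X$ with zero set $X'$. All our statements are trivial when $X'=X$, so we exclude this case. Cartan's theorems, applied to $R_*\JJ$ on the finite dimensional Stein space $S$, give functions $g_1,\ldots,g_r\in\Gamma(X,\JJ)$ whose common zero set is $X'$. Throughout the paper,
$$\II=(g_1,\ldots,g_r)\subset\JJ,\qquad |g|^2=|g_1|^2+\cdots+|g_r|^2 .$$

Let $\pi:Z\to X$ be a holomorphic submersion of complex manifolds, and write $VTZ=\ker D\pi$. Distances in $Z$ refer to a complete Riemannian metric. Unless another bundle is named, a \emph{section} is a section of $\pi$ or of a pull-back of $\pi$. \emph{Fiber coordinates} are local coordinates $(x,y)$ on $Z$ in which $\pi(x,y)=x$.

\begin{definition}
Let $\fa\subset\OO_X$ be a coherent ideal. A \emph{section modulo $\fa$} is a holomorphic section over the possibly nonreduced subspace defined by $\fa$. A \emph{formal section} $\hat f$ along $X'$ is a compatible sequence of sections modulo $\II^k$, $k\ge1$.
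\end{definition}

Thus a section modulo $\fa$ is represented by local holomorphic sections whose fiber coordinates are congruent modulo $\fa$ on overlaps. By the Nullstellensatz, the notion of a formal section depends only on $X'$, and a formal section determines a section modulo $\JJ$. No convergence is required.

\begin{definition}
Let $V\subset X$ be open and let $B\subset\CC^N$ be a ball centered at $0$. A holomorphic map $s:V\times B\to Z$ with $\pi(s(x,t))=x$ is a \emph{spray} with \emph{core} $s(\cdot,0)$. It is \emph{dominating} at $x$ if $\partial_ts(x,0):\CC^N\to VT_{s(x,0)}Z$ is onto.
\end{definition}

For 1-convex $X$, \emph{Condition $\mathcal{E}$} of \cite{Sto} requires that each holomorphic section near $E$ be the core of a spray, over a smaller neighborhood $V$ of $E$, which is dominating on $V\setminus E$ and independent of $t$ over $E$.

\begin{theorem}\label{spray}
Let $\pi:Z\to X$ be any holomorphic submersion, $K\subset X$ a compact $\OO(X)$-convex set, $f$ a holomorphic section near $K$, and $m\ge1$. Over some neighborhood $V$ of $K$ there is a spray $s:V\times B\to Z$ with core $f$ which is dominating on $V\setminus X'$ and satisfies
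$$\dist(s(x,t),f(x))\le C|g(x)|^m,\qquad x\in V,\ t\in B .$$
In particular, every holomorphic submersion onto a 1-convex manifold satisfies Condition $\mathcal{E}$.
\end{theorem}

The proof is given in Sec.\ \ref{sec:existence}.

\section{The main results}
\label{sec:main}

Our only assumption on $\pi$ is that the usual Oka principle holds away from $X'$.

\begin{definition}\label{oka}
The submersion $\pi$ has the \emph{Oka property over $X\setminus X'$} if the following holds for every $T=T_0\times\CC^N$, where $T_0\subset X\setminus X'$ is open and Stein. A continuous section over $T$ which is holomorphic near a compact $\OO(T)$-convex set can be deformed to a holomorphic section, by a homotopy which is arbitrarily small on that set.
\end{definition}

This holds if the restriction of $\pi$ over $X\setminus X'$ is a holomorphic fiber bundle with Oka fiber, or a subelliptic submersion \cite[Theorems 5.4.4 and 6.2.2]{For}.

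\begin{theorem}\label{main}
Let $X$ be a holomorphically convex manifold, $X'$ a closed subvariety containing its exceptional set, and $\pi:Z\to X$ a holomorphic submersion with the Oka property over $X\setminus X'$. A continuous section $f_0:X\to Z$ is homotopic relative to $X'$ to a holomorphic section if and only if $f_0|_{X'}$ extends to a formal section $\hat f$ along $X'$.

More precisely, suppose in addition that $f_0$ is holomorphic near a compact $\OO(X)$-convex set $K$, possibly empty, and agrees with $\hat f$ to all orders near $K\cap X'$. Given $\epsilon>0$ and a coherent ideal $\JJ$ with zero set $X'$, there is a homotopy of continuous sections $f_\tau:X\to Z$, $\tau\in[0,1]$, such that
\begin{enumerate}
\item[(i)] $f_\tau=f_0$ on $X'$ for all $\tau$,
\item[(ii)] $f_\tau$ is holomorphic near $K$ and $\dist(f_\tau,f_0)<\epsilon$ on $K$ for all $\tau$,
\item[(iii)] $f_1$ is holomorphic on $X$ and $f_1\equiv\hat f$ modulo $\JJ$.
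\end{enumerate}
\end{theorem}

If $X$ is Stein, every holomorphic section over $X'$ extends formally by Cartan's Theorem B, so the formal condition disappears. If $X$ is 1-convex, it can be tested at a finite order. Let $\II_E$ be the ideal of the reduced space $E$.

\begin{theorem}\label{finite}
Let $X$ be a 1-convex manifold, $\pi:Z\to X$ a holomorphic submersion, and $\varphi:E\to Z$ a holomorphic section. There is an integer $\ell$, depending only on $X$ and the vector bundle $\varphi^*VTZ$ over $E$, such that the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ extends to a section modulo $\II_E^\ell$,
\item[(ii)] $\varphi$ extends to a formal section along $E$,
\item[(iii)] $\varphi$ extends to a holomorphic section near $E$.
\end{enumerate}
If they hold and $\pi$ has the Oka property over $X\setminus E$, then every continuous section extending $\varphi$ is homotopic relative to $E$ to a holomorphic one.
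\end{theorem}

The integer $\ell$ cannot be chosen in terms of $X$ and the fiber alone.

\begin{example}
Let $X$ be the blow-up of $\CC^2$ at the origin, with charts $(z,w)$ and $(z',w')=(1/z,zw)$, in which $E$ is given by $w=0$ and $w'=0$. For $\ell\ge1$, the transition map
$$y'=z^{\ell+2}\big(y+w^\ell/z\big)$$
defines an affine bundle over $X$ with fiber $\CC$. The equations $y=0$ and $y'=0$ define a section modulo $\II_E^\ell$, and its restriction to $E$ extends continuously to $X$. For a section modulo $\II_E^{\ell+1}$, comparing the coefficients of $w^\ell$ would give entire functions $a,b$ with $b(1/z)=z^2a(z)+z$. This is impossible, so the bundle has no holomorphic section.
\end{example}

Finally we turn to domains with boundary. As in \cite{Sto}, a section or a fiber bundle over a closed domain is of class $\mathcal{A}^k$ if it is of class $\mathcal{C}^k$ and holomorphic over the interior.

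\begin{theorem}\label{boundary}
Let $D'$ be a relatively compact 1-convex domain in a complex manifold, with exceptional set $E$ and strongly pseudoconvex boundary of class $\mathcal{C}^l$, $l\ge2$. Let $Z\to\bar D'$ be a fiber bundle of class $\mathcal{A}^k$, $k\in\{0,\ldots,l\}$, with Oka fiber. Let $f_0:\bar D'\to Z$ be a continuous section such that $\varphi=f_0|_E$ is holomorphic, and let $\ell$ be as in Theorem \ref{finite}.
\begin{enumerate}
\item[(i)] The section $f_0$ is homotopic relative to $E$ to a section of class $\mathcal{A}^k$ on $\bar D'$ if and only if $\varphi$ extends modulo $\II_E^\ell$.
\item[(ii)] Let $D\Subset D'$ be a domain of the same kind, containing $E$ and with $\OO(D')$-convex closure. If $f_0$ is of class $\mathcal{A}^k$ on $\bar D$, then there is such a homotopy consisting of sections of class $\mathcal{A}^k$ on $\bar D$ which are arbitrarily close to $f_0$ in $\mathcal{C}^k(\bar D)$.
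\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem 3.3]{Sto} without Condition $\mathcal{E}$. By Theorem \ref{spray}, that condition can likewise be deleted from the Mergelyan theorems \cite[Theorems 3.1 and 8.1]{Sto} and from the result on proper maps \cite[Theorem 3.4]{Sto}.

\section{Preliminaries}
\label{sec:preliminaries}

We use Stein theory on $X$ through the map $R$. A compact $\OO(X)$-convex set $K$ is the preimage of an $\OO(S)$-convex set. It has a basis of compact $\OO(X)$-convex neighborhoods, and a basis of neighborhoods $R^{-1}(U_0)$ with $U_0$ Stein. There is a smooth plurisubharmonic exhaustion function $\rho\ge0$ on $X$ which vanishes on $K$ and exceeds $2$ outside a given neighborhood of $K$. For a coherent sheaf $\MM$ on $X$, the theorems of Grauert and Cartan give
$$H^1(X,\MM)=\Gamma(S,\Rone R_*\MM).$$
They also show that a section of $\MM$ near $K$ is a finite sum $\sum a_lv_l$, with $v_l\in\Gamma(X,\MM)$ and $a_l$ holomorphic near $K$. The $a_l$ can be approximated on $K$ by functions in $\OO(X)$.

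By the Brian\c con--Skoda theorem \cite{BrS}, a local holomorphic function $h$ on $X$ satisfies
\begin{equation}\label{BS}
|h|\le C|g|^{k+d}\quad\Longrightarrow\quad h\in\II^k .
\end{equation}

Two continuous sections which are close enough on a compact set $Q$ are joined, near $Q$, by short geodesics in the fibers. This homotopy is stationary wherever the sections agree. With a cutoff function we can therefore patch nearby sections or homotopies. In particular, a small change of a global section near $Q$, trivial on $X'$, is realized by a small global homotopy fixed on $X'$. We refer to this as \emph{geodesic patching}.

In the rest of this section $U=R^{-1}(U_0)$, where $U_0\Subset S$ is open and Stein. Powers of $\II$, or of the ideal of $E$, need not have the positivity required by vanishing theorems. We find it on a modification.

\begin{lemma}\label{chow}
There are a complex manifold $\tilde U$, a proper modification $\sigma:\tilde U\to U$ which is biholomorphic over $U\setminus X'$, and effective divisors $G,H$ supported in $\sigma^{-1}(X')$, such that $\II\OO_{\tilde U}=\OO(-G)$ and $\OO(-H)$ is ample relative to $R\circ\sigma$. The bundle $\OO(-G)$ has a semipositive metric and $\OO(-H)$ has a positive one. All these objects extend over a neighborhood of $\bar U$.
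\end{lemma}

\begin{proof}
We work over a relatively compact Stein neighborhood of $\bar U_0$. Hironaka's Chow lemma \cite[Corollary 2]{Hir} gives a finite sequence of blow-ups of the base whose composition factors through $R$. The centers lie over $R(X')$, since $R$ is an isomorphism elsewhere (see also \cite[\S1.2]{AKMW}). Further blow-ups with centers over $R(X')$ resolve the singularities and make $\II$ invertible \cite{BM}. For a suitable positive combination $H$ of the exceptional divisors, $\OO(-H)$ is relatively ample. A relative projective embedding and a strictly plurisubharmonic function on $S$ give it a positive metric. Finally, $\OO(-G)$ is generated by the functions $g_i\circ\sigma$.
\end{proof}

\begin{lemma}\label{filtration}
Let $F$ be a holomorphic vector bundle on the reduced space $X'$. There are an integer $c>d$ and coherent ideals $\fa_k\subset\OO_U$, $k\ge c$, with
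$$\II^{k+c}\subset\fa_k\subset\II^k,\qquad \II\fa_k\subset\fa_{k+1}\subset\fa_k,$$
such that $H^1(U,\FF\otimes\fa_k/\fa_{k+1})=0$ for every locally free $\OO_U/\II$-module $\FF$ which restricts to $F$ on $X'\cap U$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the ideal of the reduced divisor $G_{\mathrm{red}}$, and put
$$\GG=\sigma^*F\otimes\bigoplus_{i\ge0}\mathcal{N}^i\OO_G/\mathcal{N}^{i+1}\OO_G .$$
The sum is finite. The proper map $\tau=(R\circ\sigma,[g\circ\sigma]):\tilde U\to U_0\times\PP^{r-1}$ satisfies $\tau^*\OO(1)=\OO(-G)$, and $\OO(-H)$ is $\tau$-ample. Over a relatively compact set, the higher direct images of a coherent sheaf vanish after twisting by a high power of a relatively ample bundle \cite[Theorem IV.2.1]{BaS}. Fix $a$ so large that $\Rone\tau_*(\GG(-aH))=0$ and that $\OO(-aH)\otimes K_{\tilde U}^{-1}$ is positive. Set
$$\LL_k=\OO(-(k+d)G-aH),\qquad \fa_k=\sigma_*\LL_k .$$
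Apply the same vanishing theorem to $\tau_*(\GG(-aH))$ and the projection onto $U_0$. With the Leray sequence and Theorem B, it gives $H^1(\tilde U,\GG\otimes\LL_k)=0$ for all $k\ge c$, if $c$ is large. We also require $(c-d)G\ge aH$. The stated inclusions then follow from the definition of $\fa_k$ and (\ref{BS}).

The sheaf $\sigma^*\FF\otimes\LL_k/\LL_{k+1}$ has a finite filtration with graded sheaf $\GG\otimes\LL_k$. Hence its $H^1$ vanishes, and so does the $H^1$ of its direct image on $U$. Nakano's vanishing theorem on the weakly pseudoconvex preimages of balls gives $\Rone\sigma_*\LL_{k+1}=0$. This direct image is therefore $\FF\otimes\fa_k/\fa_{k+1}$.
\end{proof}

Suppose that $\fa^2\subset\fa'\subset\fa$ and that $f$ is a section modulo $\fa$. Locally $f$ lifts to a section modulo $\fa'$, and the lifts form a torsor under $f^*VTZ\otimes\fa/\fa'$. We write the action additively. The obstruction to a global lift lies in the $H^1$ of this sheaf.

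We need a version with a parameter. Let $\hat f$ be a formal section and let $\II^k\subset\fa\subset\II$. A \emph{polynomial family modulo $\fa$ with core $\hat f$} is a section modulo $\fa\OO_{X\times\CC}$ which is locally given in fiber coordinates by
$$\hat f+\sum_{\alpha=1}^M y_\alpha t^\alpha,\qquad y_\alpha\equiv0 \bmod \II,$$
with $M$ independent of the point. In any other fiber coordinates it has the same form, with degree at most $Mk$. For $h\in\OO(X)$ we may substitute $h(x)$ or $h(x)t$ for $t$.

\begin{lemma}\label{lift}
Let $\varphi$ be a holomorphic section over $X'$, let $c$ be given by Lemma \ref{filtration} for $F=\varphi^*VTZ$, and let $k\ge c$.
\begin{enumerate}
\item[(i)] A section modulo $\II^{k+c}$ on $U$ which extends $\varphi$ agrees modulo $\II^k$ with a formal section on $U$.
\item[(ii)] Let $k'>k$. A polynomial family modulo $\II^{k+c}$ on $U$, whose core extends $\varphi$, agrees modulo $\II^k$ with a polynomial family modulo $\II^{k'}$ on $U$ having the same core.
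\end{enumerate}
\end{lemma}

\begin{proof}
Reduce modulo $\fa_k$ and lift successively from $\fa_j$ to $\fa_{j+1}$, $j\ge k$. Since $\II\fa_j\subset\fa_{j+1}$, the obstruction sheaf involves only the pull-back $\FF$ of $VTZ$ modulo $\II$. In case (i) this sheaf is $\FF\otimes\fa_j/\fa_{j+1}$. In case (ii), $\FF$ is independent of $t$. Choose local lifts of bounded degree with the given core. Their differences form a cocycle in a finite sum of sheaves $t^\alpha\FF\otimes\fa_j/\fa_{j+1}$, $\alpha\ge1$. In both cases the obstruction vanishes by Lemma \ref{filtration}.
\end{proof}

\section{A nonlinear $\dbar$-lemma}
\label{sec:dbar}

Let $f$ be a smooth section of a holomorphic submersion near a compact set, and put $F=f^*VTZ$. Then $\dbar f$ is a $(0,1)$-form with values in $F$. Fiber coordinates identify a neighborhood of $f(x)$ in its fiber with a neighborhood of $0$ in $F_x$. Average these identifications by a partition of unity on the base and take the inverse. This gives a smooth fiber preserving map $\Phi$ from a neighborhood of the zero section of $F$ to $Z$. It is holomorphic on the fibers, satisfies $\Phi(0)=f$, and its fiber derivative $\Phi_w$ is the identity along the zero section.

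For a small section $w$ of $F$ set $e(w)=\Phi_w^{-1}\dbar(\Phi(w))$. In a local smooth frame of $F$ and in fiber coordinates,
$$e(w)=\dbar w+A(x,w),\qquad A=\Phi_w^{-1}\dbar_x\Phi,$$
and $A$ is holomorphic in $w$. The linearization of $e$ at $w$ is the $(0,1)$-connection $D_w=\dbar+A_w(x,w)$. Differentiating $\Phi_wA=\dbar_x\Phi$ with respect to $w$ gives
\begin{equation}\label{conj}
\dbar(\Phi_wv)=\Phi_wD_wv+\Phi_{ww}(e(w),v).
\end{equation}
Apply this to the form $v=e(w)$. The left side vanishes, and so does the last term because $\Phi_{ww}$ is symmetric. Thus $D_we(w)=0$. Differentiating this identity in a direction $v$ gives $D_w^2v=-A_{ww}(v,\cdot)\wedge e(w)$. Hence
\begin{equation}\label{bianchi}
D_we(w)=0,\qquad |D_w^2v|\le C|e(w)|\,|v| .
\end{equation}
If $f$ is holomorphic, (\ref{conj}) shows that $D_0$ is the $\dbar$-operator of the holomorphic bundle $F$. With this operator,
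\begin{equation}\label{quad}
e(w)=\dbar w+b(x,w),\qquad b \text{ holomorphic in } w,\quad |b(x,w)|\le C|w|^2 .
\end{equation}

We solve $e(w)=0$ by the classical Newton scheme on shrinking domains. Since $D_w^2\ne0$, the linearized equation is solved only up to a quadratic error, by a least squares argument.

\begin{lemma}\label{newton}
Let $Z\to M$ be a holomorphic submersion onto a K\"ahler manifold of dimension $n$. Let $\LL$ be the ideal sheaf of an effective divisor $\Delta$, regarded as a Hermitian line bundle, and let $\eta:\LL\to\OO_M$ be the inclusion. Let $f$ be a smooth section near a compact set $Q$, with $\dbar f=0$ on $Q$. Equip $F=f^*VTZ$ with the pull-back of a Hermitian metric and of its Chern connection. Assume that the $(1,1)$-part of the curvature of $F\otimes\LL\otimes K_M^{-1}$ is Nakano positive on $Q$.

Then there are a neighborhood $W$ of $Q$ and a constant $C_0$ with the following property. Let $\theta$ be a smooth plurisubharmonic function on $M$, and write $\Omega_\tau=\{\theta<\tau\}$. Suppose that $\Omega_1\Subset W$ and $|d\theta|\le\Lambda$ on $\Omega_1$, where $\Lambda\ge1$. If $u$ is a smooth section over $\Omega_1$ with
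$$\dist(u,f)\le 1/C_0,\qquad |\dbar u|\le\epsilon|\eta|,\qquad 0<C_0\Lambda^{2n}\epsilon\le1,$$
then there is a holomorphic section $u'$ over $\Omega_0$ with $\dist(u',u)\le C_0\Lambda^{2n}\epsilon|\eta|$.
\end{lemma}

\begin{proof}
All constants below are independent of $\theta,\Lambda,u$ and $\epsilon$.

\noindent{\it Step 1: The basic estimate.}
Let $\nabla''$ be the $(0,1)$-part of the connection on $F\otimes\LL$. If $W$ is small and $\Omega\Subset W$ is smoothly bounded and pseudoconvex, the Morrey--Kohn--H\"ormander identity gives
\begin{equation}\label{basic}
\|\beta\|\le C(\|D\beta\|+\|D^*\beta\|)
\end{equation}
for $D=\nabla''$. Here the norms are those of $L^2(\Omega)$, $\beta$ is any $(0,1)$-form in the domain of the maximal extension of $D$ and of the Hilbert adjoint $D^*$, and $C$ does not depend on $\Omega$. Integrability of $\nabla''$ is not needed: the proof of the identity uses only the commutators $[\nabla_j,\nabla_{\bar k}]$, and the density of smooth forms \cite[Proposition 2.1.1]{Hor} is unaffected by terms of order zero.

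By (\ref{conj}), $D_w-\nabla''$ is an operator of order zero and of size $O(|w|+|\dbar f|)$. After shrinking $W$ we find $\delta>0$ such that (\ref{basic}) holds for $D=D_w$ whenever $w$ is continuous and $|w|\le\delta$.

\noindent{\it Step 2: One correction.}
Let $0<\tau\le1$. Suppose that $w$ is continuous on $\Omega_\tau$, smooth off $\Delta$, and that $|w|\le\delta$ and $|e(w)|\le\lambda|\eta|$ with $0<\lambda\le1$. Put $D=D_w$ and $\alpha=e(w)/\eta$. This is a form with values in $F\otimes\LL$, bounded by $\lambda$. Let $\Omega=\Omega_{\tau'}$, where $\tau'\in(3\tau/4,\tau)$ is a regular value of $\theta$.

Since $D$ is closed, the functional $\|\alpha-Dv\|^2+\lambda\|v\|^2$ has a minimizer $v$ in the domain of $D$. With $\beta=\alpha-Dv$, the variational equation and (\ref{bianchi}) give
\begin{equation}\label{system}
Dv+\beta=\alpha,\qquad D^*\beta=\lambda v,\qquad D\beta=-D^2v,
\end{equation}
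where $|D^2v|\le C\lambda|v|$. The last equation holds at first off $\Delta$, and extends across $\Delta$ because $\beta$ and its right side are in $L^2$ \cite[Lemma VIII.7.3]{Dem}. Now (\ref{basic}) gives $\|\beta\|\le C\lambda\|v\|$, whence
$$\lambda\|v\|^2+\|\beta\|^2=(\beta,\alpha)\le C\lambda\|v\|\,\|\alpha\| .$$
Therefore $\|v\|\le C\lambda$ and $\|\beta\|\le C\lambda^2$.

The first order system (\ref{system}) for $(v,\beta)$ has a fixed smooth injective symbol and uniformly bounded terms of order zero. The same is true of the last two equations, viewed as a system for $\beta$. Each point of $\Omega_{\tau/2}$ is the center of a ball in $\Omega$ of radius $\tau/(C\Lambda)$. We apply the interior $L^p$ estimates and Sobolev's inequality on these balls, first to $(v,\beta)$ and then to $\beta$. This gives
$$|v|\le C(\Lambda/\tau)^n\lambda,\qquad |\beta|\le C(\Lambda/\tau)^n\lambda^2\qquad\text{on }\Omega_{\tau/2}.$$
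Moreover, $v$ is continuous, and smooth off $\Delta$. By Taylor's formula $e(w-\eta v)=\eta\beta+O(|\eta v|^2)$, so for some $C_1\ge1$
$$|e(w-\eta v)|\le C_1(\Lambda/\tau)^{2n}\lambda^2|\eta|\qquad\text{on }\Omega_{\tau/2},$$
provided that $|w-\eta v|\le\delta$.

\noindent{\it Step 3: Iteration.}
Write $u=\Phi(w_0)$ and $\lambda_0=C\epsilon$. Use Step 2 with $\tau=2^{-j}$ to define $w_{j+1}=w_j-\eta v_j$ and $\lambda_{j+1}=C_1(2^j\Lambda)^{2n}\lambda_j^2$. The numbers $\kappa_j=4^nC_1(2^j\Lambda)^{2n}\lambda_j$ satisfy $\kappa_{j+1}=\kappa_j^2$, and $|v_j|\le C\kappa_j$. If $C_0$ is large, then $\kappa_0\le1/2$, all $w_j$ satisfy $|w_j|\le\delta$, and $\sum|v_j|\le C\Lambda^{2n}\epsilon$. The sections $\Phi(w_j)$ converge uniformly on $\Omega_0$, and their $\dbar$-derivatives tend to zero uniformly off $\Delta$. The limit $u'$ is holomorphic and satisfies the estimate.
\end{proof}

We return to $X$. In the next proposition it is essential that the loss $c$ is independent of $k$ and depends only on a first order jet along $X'$.

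\begin{proposition}\label{correct}
Let $L\subset X$ be compact and let $\phi$ be a section modulo $\II^2$ near $L\cap X'$. There is an integer $c>d$, depending only on $L$ and $\phi$, with the following property.

Let $f$ be a smooth section near a compact set $Q\subset L$, such that $\dbar f=0$ on $Q$ and $f=\phi+O(|g|^2)$ in fiber coordinates near $Q\cap X'$. Let $k\ge1$, $N\ge0$ and $p=2(d+N)$, and let $\bar B\subset\CC^N$ be a closed ball. Let $\mu(t)$ be one of the functions $1$, $|t|^2$ or, if $N=1$, $|t(t-1)|$.

Then there are a neighborhood $W$ of $Q\times\bar B$ in $X\times\CC^N$ and a constant $C_0$ such that, for $\theta$ and $\Lambda$ as in Lemma \ref{newton}, every smooth section $u$ over $\Omega_1$ with
$$\dist(u,f)\le1/C_0,\qquad |\dbar u|\le\epsilon|g|^{k+c}\mu,\qquad 0<C_0\Lambda^p\epsilon\le1$$
can be corrected to a holomorphic section $u'$ over $\Omega_0$ with
$$\dist(u',u)\le C_0\Lambda^p\epsilon\,|g|^{k+d}\mu .$$
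\end{proposition}

\begin{proof}
Apply Lemma \ref{chow} with $U\supset L$, and put $F=(f\circ\sigma)^*VTZ$. The curvature of $F$ at a point over $X'$ depends only on the first order jet of $f$ there, hence only on $\phi$. We can thus choose $a$, depending only on $L$ and $\phi$, so that $F\otimes\OO(-aH)\otimes K_{\tilde U}^{-1}$ is Nakano positive over $Q\cap X'$. Choose $c>d$ with $(c-d)G\ge aH$.

Let $\rho$ be a smooth plurisubharmonic function on $X$ which is strictly plurisubharmonic off $E$. Multiplying the metric by $e^{-C\rho\circ\sigma}$, with $C$ depending on $f$, gives positivity over all of $Q$. It persists when $\OO(-aH)$ is replaced by $\LL_k=\OO(-(k+d)G-aH)$.

If $\mu=|t|^2$, let $P$ be the blow-up of $\CC^N$ at $0$, with exceptional divisor $E_0$, and let $\LL_P=\OO(-2E_0)$. Then $\LL_P\otimes K_P^{-1}=\OO(-(N+1)E_0)$ is positive. In the other cases let $P=\CC^N$ and let $\LL_P$ be generated by $1$ or by $t(t-1)$; again $\LL_P\otimes K_P^{-1}$ has a positive metric.

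Lemma \ref{newton} now applies on the K\"ahler manifold $M=\tilde U\times P$ with $\LL=\LL_k\boxtimes\LL_P$. Near the preimage of $Q\times\bar B$ we have
$$C^{-1}|g|^{k+c}\mu\le|\eta|\le C|g|^{k+d}\mu .$$
The resulting section descends to the complement of $\{|g|\mu=0\}$ in $\Omega_0$. By its estimate, it extends continuously across this subvariety with the values of $u$. The extension is holomorphic by Riemann's theorem.
\end{proof}

\section{Existence of sprays}
\label{sec:existence}

The error in (\ref{quad}) vanishes to twice the order of $w$, whereas Proposition \ref{correct} loses a fixed order. This is the mechanism of Tougeron's implicit function theorem.

\begin{proof}[Proof of Theorem \ref{spray}]
Choose a compact $\OO(X)$-convex neighborhood $Q$ of $K$ near which $f$ is holomorphic. Let $c$ be given by Proposition \ref{correct} for $L=Q$ and $\phi=f \bmod\II^2$, and put $F=f^*VTZ$. Theorem A for $R_*F$ gives finitely many holomorphic sections of $F$ near $Q$ which span $F$ off $E$. Multiply them by the functions $g_i^{m+c}$. We get sections $w_1,\ldots,w_N$ of size $O(|g|^{m+c})$ which span $F$ off $X'$. For small $\delta>0$ and $|t|\le2$ set
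$$u(x,t)=\Phi\Big(\delta\sum_{l=1}^Nt_lw_l(x)\Big).$$
By (\ref{quad}), $|\dbar u|\le C\delta^2|t|^2|g|^{2(m+c)}$.

Fix $\theta$ such that $\Omega_0\supset K\times\{|t|\le1\}$ and $\Omega_1\subset Q\times\{|t|\le2\}$. For small $\delta$, Proposition \ref{correct} with $k=m$ and $\mu=|t|^2$ gives a holomorphic section $s$ over $\Omega_0$ with $\dist(s,u)\le C|t|^2|g|^{m+d}$. Hence $s(\cdot,0)=f$ and $\partial_{t_l}s(\cdot,0)=\delta w_l$, and the required estimate holds. Condition $\mathcal{E}$ is the case $K=X'=E$.
\end{proof}

\section{Gluing method}
\label{sec:gluing}

We adapt the gluing of sprays from \cite{DF07} and \cite[\S6]{Sto}. Only the cores need to be glued, and a contraction suffices for this (compare \cite[\S2]{ADGWX}). We place the overlap over an annulus, where Laurent series give the linear splitting. In this way no strong pseudoconvexity is needed.

\begin{proposition}\label{glue}
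Assume that $\pi$ has the Oka property over $X\setminus X'$. Let $K\subset L$ be compact $\OO(X)$-convex sets, let $m\ge1$, and let $f:X\to Z$ be a continuous section which is holomorphic near $K\cup(L\cap X')$. Then $f$ is homotopic to a continuous section $f'$ which is holomorphic near $L$ and congruent to $f$ modulo $\II^m$ near $L\cap X'$. The homotopy can be chosen fixed on $X'$ and arbitrarily small on $K$.
\end{proposition}

\begin{proof}
For each $x\notin K\cup X'$ there is $q\in\OO(X)$ with $q|_{X'}=0$, $|q|<1/4$ on $K$, and $|q(x)|>1$. Indeed, multiply a suitable $g_i$ by a high power of a function separating $x$ from $K$. By compactness, there are such functions $q_1,\ldots,q_J$ for which $f$ is holomorphic near $L\cap\{\max_j|q_j|\le1\}$. We drop these inequalities one at a time. It therefore suffices to treat the case where $f$ is holomorphic near $L\cap\{|q|\le1\}$ for one such function $q$.

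Choose a compact $\OO(X)$-convex neighborhood $L'$ of $L$ such that $f$ is holomorphic near $L'\cap\{|q|\le1\}$. Let $s$ be a spray over a neighborhood of this set, given by Theorem \ref{spray} with exponent $m+d$. The manifold $X_q=X\setminus q^{-1}(0)$ is Stein, and $\Sigma=L'\cap\{1/2\le|q|\le1\}$ is $\OO(X_q)$-convex. Near $\Sigma$, the kernel of $\partial_ts(\cdot,0)$ has a holomorphic complement in the trivial bundle with fiber $\CC^N$. The implicit function theorem along this complement gives a ball $B_\varrho$ of radius $\varrho$ with the following property. Every spray $s'$ sufficiently close to $s$ on $\Sigma\times\bar B_\varrho$ has the form
$$s'(x,t)=s(x,t+\gamma(x,t))$$
there, with $\gamma$ holomorphic and small.

Using a cutoff in the parameter, extend $s$ from a neighborhood of $\Sigma\times\bar B_\varrho$ to a continuous section $s_0$ over $X_q\times\CC^N$ with $s_0(\cdot,0)=f$. The Oka property gives a homotopy $s_\tau$ from $s_0$ to a holomorphic section $s'=s_1$ over $X_q\times\CC^N$, arbitrarily small on $\Sigma\times\bar B_\varrho$.

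Let $L\subset U'\Subset U=R^{-1}(U_0)\subset L'$, with $U'$ open and $U_0$ Stein, and put
$$\mathbb{A}=\{1/2<|\zeta|<1\},\qquad \mathbb{A}'=\{0.6<|\zeta|<0.9\}.$$
Regard $\gamma$ as a map on the subvariety $\{\zeta=q(x)\}$ of the Stein space $U_0\times\mathbb{A}\times B_\varrho$. By Theorem B and the open mapping theorem, it has a holomorphic extension $\tilde\gamma(x,\zeta,t)$ which is as small as we wish on $U'\times\mathbb{A}'\times B_{\varrho/2}$, provided that $s'$ is close enough to $s$.

Let $P_+$ and $P_-$ be the projections onto the nonnegative and the negative powers of $\zeta$. They are bounded on $H^\infty(U'\times\mathbb{A}')^N$. By Cauchy's estimates, $\beta\mapsto-P_-\tilde\gamma(\cdot,\beta)$ is a contraction of the ball of radius $\varrho/4$ in this space. Let $\beta$ be its fixed point and set $\alpha=P_+\tilde\gamma(\cdot,\beta)$. Then $\alpha=\beta+\tilde\gamma(\cdot,\beta)$. The maps $\alpha$ and $\beta$ are holomorphic and small for $|\zeta|<0.9$ and $|\zeta|>0.6$, respectively. After the substitution $\zeta=q(x)$, the formulas
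$$f'(x)=\begin{cases}s(x,\alpha(x)),&|q(x)|<0.9,\\ s'(x,\beta(x)),&|q(x)|>0.6\end{cases}$$
define a holomorphic section over $U'$. By (\ref{BS}) it is congruent to $f$ modulo $\II^m$ near $L\cap X'$.

On the two respective sets, $s(x,\tau\alpha(x))$ and $s_\tau(x,\tau\beta(x))$ are homotopies from $f$ to $f'$. Both are close to $f$ on the overlap, so geodesic patching combines them. The result is fixed on $X'$ and small on $K$. To extend it to $X$, replace $\tau$ by $\tau\chi(x)$, where $\chi:X\to[0,1]$ has compact support in $U'$ and equals $1$ near $L$.
\end{proof}

\section{Approximation of formal sections}
\label{sec:formal}

Fix a section $\phi$ modulo $\II^2$ on $X$. All formal sections in this section are defined along the whole of $X'$ and extend $\phi$. For a compact set $L$, let $c(L)$ be an integer which works both in Proposition \ref{correct} and in Lemma \ref{lift}, the latter for some $U\supset L$ and $\varphi=\phi|_{X'}$. Any larger integer works as well. Note that $c(L)>d\ge1$.

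When $E$ is noncompact, $c(L)$ may be unbounded, and obstructions may occur in every order. However, those of high order lie far out in $X$. We remove them by rescaling the parameter of a polynomial family by functions close to $1$.

\begin{lemma}\label{scale}
Let $L$ be a compact $\OO(X)$-convex set, $n\ge c(L)$ and $\delta>0$. Let $s$ be a polynomial family modulo $\II^{4n}$ on $X$ with core $\hat f$. There are $h\in\OO(X)$, with $|h-1|<\delta$ on $L$, and a polynomial family $s^+$ modulo $\II^{6n}$ on $X$ with core $\hat f$, such that
$$s^+(x,t)\equiv s(x,h(x)t)\mod\II^{3n}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lift}(ii), $s$ agrees modulo $\II^{3n}$ with a polynomial family $s'$ modulo $\II^{6n}$, with core $\hat f$, on a set $U=R^{-1}(U_0)\supset L$. Cover $\phi(X')$ by fiber coordinates with transition maps $y_i=\psi_{ij}(x,y_j)$. In each chart choose a polynomial lift $s_i$ of $s$ modulo $\II^{6n}$ with core $\hat f$. We may assume that the $s_i$ and the coordinate expressions of $s'$ all have degree at most $M$. Put
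$$\xi_{ij}=\psi_{ij}(x,s_j)-s_i,\qquad T_{ij}=\partial_y\psi_{ij}(x,s_j).$$
The coefficients of $t^\alpha$ in $\xi_{ij}$ and $T_{ij}$ lie in $\II^{\lceil\alpha/M\rceil}$. Moreover, $\xi_{ij}$ vanishes modulo $\II^{3n}$ and has no constant term.

In each chart consider the vector valued polynomials $\sum_{\alpha\ge1}u_\alpha t^\alpha$ modulo $\II^{6n}$, where the components of $u_\alpha$ lie in $\II^{\max\{3n,\lceil\alpha/M\rceil\}}$. Their degrees are at most $6nM$. The matrices $T_{ij}$ preserve these modules and form a cocycle modulo $\II^{3n}$, so they glue them into a coherent sheaf $\MM$ supported on $X'$. The $\xi_{ij}$ form a cocycle in $\MM$, which is a coboundary over $U$ because $s'$ exists. Thus the annihilator of its class in $\Gamma(S,\Rone R_*\MM)$ is a coherent ideal equal to $\OO_S$ on $U_0$. It has a global section $h$ with $|h-1|<\delta$ on $L$. Hence
$$h\xi_{ij}=v_i-T_{ij}v_j$$
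for a $0$-cochain $(v_i)$ in $\MM$. Write $v_i=t\tilde v_i$. Divide the last equation by $t$, substitute $ht$ for $t$, and multiply by $t$. This gives
$$\xi_{ij}(x,ht)=t\tilde v_i(x,ht)-T_{ij}(x,ht)\,t\tilde v_j(x,ht).$$
Therefore the local families $s_i(x,ht)+t\tilde v_i(x,ht)$ agree modulo $\II^{6n}$ on overlaps. They define $s^+$.
\end{proof}

\begin{proposition}\label{runge}
Let $\hat f$ be a formal section, $L$ a compact $\OO(X)$-convex set, $n\ge c(L)$, and $v\in\Gamma(X,\hat f^*VTZ\otimes\II^{2n}/\II^{4n})$. There are $h\in\OO(X)$, arbitrarily close to $1$ on $L$, and a formal section $\hat f'$ such that
$$\hat f'\equiv\hat f+hv\mod\II^{3n}.$$
\end{proposition}

\begin{proof}
Choose an increasing sequence of compact $\OO(X)$-convex sets $L_j\supset L$, $j\ge n$, whose interiors cover $X$. Repeating terms if necessary, we arrange that $c(L_j)\le j$. Start with the polynomial family $s_n=\hat f+tv$ modulo $\II^{4n}$. Since $6j\ge4(j+1)$, Lemma \ref{scale} inductively gives polynomial families $s_j$ modulo $\II^{4j}$ and functions $h_j\in\OO(X)$ with
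$$s_{j+1}(x,t)\equiv s_j(x,h_jt)\mod\II^{3j},\qquad |h_j-1|<2^{-j}\delta\ \text{ on }L_j .$$
The products $H_j=\prod_{i\ge j}h_i$ converge locally uniformly on $X$, and $H_j=h_jH_{j+1}$. Consequently
$$s_{j+1}(x,H_{j+1}(x))\equiv s_j(x,H_j(x))\mod\II^{3j}.$$
These sections define $\hat f'$. Take $h=H_n$ and $\delta$ small.
\end{proof}

We can now raise the order of contact between a holomorphic section and a formal one, at the cost of changing both.

\begin{proposition}\label{raise}
Let $K$ and $L$ be compact $\OO(X)$-convex sets with $K$ in the interior of $L$, and let $n\ge c(L)$. Let $f$ be a holomorphic section near $K$ which is congruent modulo $\II^{2n}$ to a formal section $\hat f$. For every $m$ there are a holomorphic section $f'$ near $K$, arbitrarily close to $f$ on $K$, and a formal section $\hat f'$, such that
$$\hat f'\equiv\hat f\bmod\II^{2n}\ \text{ on }X,\qquad f'\equiv\hat f'\bmod\II^m\ \text{ near }K.$$
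\end{proposition}

\begin{proof}
Since $3n\ge2(n+1)$, it suffices to treat $m=3n$ and iterate. Choose a compact $\OO(X)$-convex neighborhood $Q\subset L$ of $K$ near which the hypotheses on $f$ hold. Near $Q$ we have
$$f\equiv\hat f+\sum a_lv_l\mod\II^{4n},$$
with finitely many global sections $v_l$ of $\hat f^*VTZ\otimes\II^{2n}/\II^{4n}$ and functions $a_l$ holomorphic near $Q$. Approximate $a_l$ by $b_l\in\OO(X)$, and then apply Proposition \ref{runge} to $v=\sum b_lv_l$. For any $\delta>0$ we obtain $\hat f'\equiv\hat f\bmod\II^{2n}$ such that, near $Q$,
$$\hat f'\equiv f+\sum\delta_lv_l\mod\II^{3n},$$
where the functions $\delta_l=hb_l-a_l$ satisfy $|\delta_l|<\delta$ on $Q$.

Patch local holomorphic representatives of $v_l$ by a partition of unity. This gives smooth sections $w_l$ of $f^*VTZ$ near $Q$, independent of $\delta$, which differ from these representatives by $O(|g|^{4n})$. They satisfy $w_l=O(|g|^{2n})$ and $\dbar w_l=O(|g|^{4n})$. By (\ref{quad}), the section $u=\Phi(\sum\delta_lw_l)$ satisfies $|\dbar u|\le C\delta|g|^{4n}$ on $Q$.

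Apply Proposition \ref{correct} with $N=0$, $\mu=1$, $k=3n$, and a fixed $\theta$ such that $K\subset\Omega_0$ and $\Omega_1\subset Q$. For small $\delta$ we get a holomorphic section $f'$ near $K$ with $\dist(f',u)\le C\delta|g|^{3n+d}$. In fiber coordinates, $f'$ differs from a holomorphic representative of $f+\sum\delta_lv_l$ by $O(|g|^{3n+d})$. Now use (\ref{BS}).
\end{proof}

\section{Approximation of sections}
\label{sec:approximation}

We keep the notation $\phi$ and $c(L)$. The last ingredient extends a section approximately along a compact part of $X'$.

\begin{proposition}\label{extend}
Let $K$ be a compact $\OO(X)$-convex set, $K'$ a compact neighborhood of $K$, $L\subset X$ a compact set, and $m\ge1$. There is an integer $m'$, depending only on these data and on $\phi$, with the following property. Let $\hat f$ be a formal section extending $\phi$, and let $f$ be a holomorphic section near $K'$ with $f\equiv\hat f\bmod\II^{m'}$. Then there is a holomorphic section $f'$ near $K\cup(L\cap X')$ which is arbitrarily close to $f$ on $K$ and satisfies $f'\equiv\hat f\bmod\II^m$. The case $K=K'=\emptyset$ is allowed.
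\end{proposition}

\begin{proof}
Choose smooth plurisubharmonic functions $\rho,\psi\ge0$ on $X$ such that $\rho$ is an exhaustion vanishing on $K'\cup L$, while $\psi=0$ on $K$ and $\psi\ge1$ outside $K'$. Put $L^*=\{\rho\le2\}$ and $c=c(L^*)$. Fix an integer $b>2\max_{L^*}\psi$ and set
$$m'=m+c+2db+1 .$$

Let $Q=K'\cup(L^*\cap X')$. Consider smooth sections which, near each point of $X'$, are the sum of a holomorphic representative of $\hat f\bmod\II^{m'}$ and an element of $\II^{m'}\mathcal{C}^\infty$. This property is preserved by changes of fiber coordinates and by convex combinations with smooth coefficients. Patching $f$ with finitely many local representatives of $\hat f$, one chart at a time, we get such a section $u$ near $Q$ which equals $f$ near $K'$. Thus $\dbar u=0$ on $Q$, and $|\dbar u|\le C|g|^{m'}$ near $Q$.

Let $W$ and $C_0$ be given by Proposition \ref{correct} with $u$ in the role of $f$, and with $N=0$, $\mu=1$, $k=m$. Choose $\kappa>0$ such that $\kappa|g|^2<1$ on $K$. For $\nu\ge1$ consider the plurisubharmonic function
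$$\theta=\rho+\kappa|g|^2e^{2\nu\psi}-1 .$$
The set $\Omega_0$ contains $K\cup(L\cap X')$. We have $\Omega_1\subset L^*$, and $|g|\le Ce^{-\nu}$ on $\Omega_1\setminus K'$. Hence $\Omega_1\Subset W$ for large $\nu$, and we may take
$$\Lambda=Ce^{b\nu},\qquad \epsilon=Ce^{-(m'-m-c)\nu}.$$
Then $\Lambda^{2d}\epsilon=O(e^{-\nu})$. For large $\nu$ we obtain a holomorphic section $f'$ over $\Omega_0$ with $\dist(f',u)\le Ce^{-\nu}|g|^{m+d}$. By (\ref{BS}) it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary, since a holomorphic section defines a formal section. We prove the precise statement, with $\phi=\hat f\bmod\II^2$.

Exhaust $X$ by compact $\OO(X)$-convex sets $K_0,K_1,\ldots$, each contained in the interior of the next. We take for $K_0$ a neighborhood of $K$ near which $f_0$ is holomorphic and agrees with $\hat f$. Choose increasing even integers $m_j\ge2c(K_{j+1})$. We construct continuous sections $f^j:X\to Z$ and formal sections $\hat f^j$, starting with $f^0=f_0$ and $\hat f^0=\hat f$, such that
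\begin{enumerate}
\item[(a)] $f^j$ is holomorphic and congruent to $\hat f^j$ modulo $\II^{m_j}$ near $K_j$,
\item[(b)] $\hat f^j\equiv\hat f\bmod\II^{m_0}$ on $X$,
\item[(c)] $f^j$ is joined to $f^{j+1}$ by a homotopy which is fixed on $X'$ and moves points over $K_j$ by less than $2^{-j-1}\delta$.
\end{enumerate}
Here $\delta>0$ is arbitrary. By (b), the constants $c(\cdot)$ are the same for all $\hat f^j$.

Suppose that $f^j$ and $\hat f^j$ are given. Choose a compact $\OO(X)$-convex neighborhood $K'$ of $K_j$, in the interior of $K_{j+1}$, near which (a) holds. Let $m'$ be given by Proposition \ref{extend} for $K_j$, $K'$, $K_{j+1}$ and $m_{j+1}$. Proposition \ref{raise} gives a formal section $\hat f^{j+1}\equiv\hat f^j\bmod\II^{m_j}$, and a holomorphic approximation of $f^j$ near $K'$ which is congruent to $\hat f^{j+1}$ modulo $\II^{m'}$. Proposition \ref{extend} approximates this in turn on $K_j$ by a section which is holomorphic near $K_j\cup(K_{j+1}\cap X')$ and congruent to $\hat f^{j+1}$ modulo $\II^{m_{j+1}}$.

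The new section is close to $f^j$ on $K_j$ and equals $f^j$ on $X'$. By geodesic patching, the change is realized by a global homotopy fixed on $X'$. Proposition \ref{glue} now gives $f^{j+1}$, and the induction is complete.

By (c), the $f^j$ converge locally uniformly to a holomorphic section $f_1$. The homotopies concatenate to a homotopy from $f_0$ to $f_1$ which is fixed on $X'$ and stays within $\delta$ of $f_0$ on $K_0$. Coherent ideals are closed under locally uniform limits, so $f_1\equiv\hat f\bmod\II^{m_0}$. Since $\II\subset\JJ$, this gives (iii).

It remains to make the homotopy holomorphic near $K$. Let $Q$ be a compact neighborhood of $K$ in the interior of $K_0$, and let $\Phi$ be associated with $f_0$. For small $\delta$ we can write $f_1=\Phi(w)$ near $Q$. In fiber coordinates $f_1-f_0$ is small and lies in $\II^{m_0}$. The open mapping theorem therefore gives $|w|\le\delta'|g|^{m_0}$ on $Q$, where $\delta'\to0$ as $\delta\to0$. Since $e(w)=0$, equation (\ref{quad}) shows that
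$$e(tw)=b(x,tw)-t\,b(x,w).$$
This is holomorphic in $t$ and vanishes at $t=0$ and $t=1$. Hence $u(x,t)=\Phi(tw(x))$ satisfies
$$|\dbar u|\le C\delta'^2|g|^{2m_0}|t(t-1)|\qquad\text{on }Q\times\{|t|\le2\}.$$
Apply Proposition \ref{correct} with $k=1$, $\mu=|t(t-1)|$, and a fixed $\theta$ such that $\Omega_0\supset K\times[0,1]$ and $\Omega_1\subset Q\times\{|t|\le2\}$. For small $\delta$ we get a homotopy of holomorphic sections from $f_0$ to $f_1$ near $K$, which is close to $f_0$ and fixed on $X'$. Geodesic patching with the previous homotopy gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $X'=E$ and $U\supset E$, and let $c$ be given by Lemma \ref{filtration} for $F=\varphi^*VTZ$. As $E$ is compact, there is $\ell$ with $\II_E^\ell\subset\II^{2c}$. Then (i) implies (ii) by Lemma \ref{lift}(i) with $k=c$. Proposition \ref{extend} with $K=K'=\emptyset$ and $L=E$ shows that (ii) implies (iii), and clearly (iii) implies (i). The last assertion follows from Theorem \ref{main}.
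\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Statement (ii) is proved in \cite[Theorem 3.3]{Sto} under the assumption that $Z|_D\to D$ satisfies Condition $\mathcal{E}$. This holds by Theorem \ref{spray}.

In (i) the condition is clearly necessary. If it holds, Theorem \ref{finite} gives a homotopy over the open manifold $D'$, fixed on $E$, from $f_0$ to a holomorphic section. Let $D\supset E$ be a regular sublevel set of a smooth plurisubharmonic exhaustion of $D'$ which is strictly plurisubharmonic off $E$. Cut off the homotopy outside a neighborhood of $\bar D$. This deforms $f_0$ over $\bar D'$ to a continuous section which is holomorphic near $\bar D$, and (ii) applies to it.
\end{proof}

\end{document}
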